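\documentclass[prd,amsmath,amssymb,twocolumn]{revtex4-1}
\usepackage{bm}
\begin{document}

\title{Evaluation of $\theta_K$ and $\theta_{h_1}$ from the two axial-vector nonets together}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $K_{1A}$--$K_{1B}$ mixing angle $\theta_K$ is evaluated from the difference of the $1^{++}$ and $1^{+-}$ mass relations. The mean $K_1$ mass and the spin-independent part of higher-order SU(3) breaking cancel in this difference, and no SU(3)-breaking ratio has to be taken from a model. The results are $|\theta_K|=(51.8\pm1.6\pm2.2)^\circ$, $M_{K_{1B}}=1348\pm6\pm6$ MeV and $\theta_{h_1}=(27.5\pm1.1\pm1.8)^\circ$, where the first error is experimental and the second is a theoretical estimate. We also derive a sharp inequality that contains neither the $a_1(1260)$ nor the $h_1(1170)$ mass and gives $|\theta_K|\ge(48.9\pm1.4\pm2.2)^\circ$. The earlier mass-based values near $43^\circ$, $60^\circ$ and $30^\circ$ are traced to a neglected second-order term and to the sign of the $f_1$ mixing angle. A sum rule for $J/\psi\to\eta^{(\prime)}h_1$ is given as a test.
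\end{abstract}

\maketitle

\section{Introduction}

Flavor SU(3) breaking mixes the singlet and octet isoscalars of every meson nonet. For the axial-vector mesons it also mixes two different nonets. The $^3P_1$ nonet consists of $a_1(1260)$, $f_1(1285)$, $f_1(1420)$ and $K_{1A}$. The $^1P_1$ nonet consists of $b_1(1235)$, $h_1(1170)$, $h_1(1415)$ and $K_{1B}$. The strange members combine into $K_1(1270)$ and $K_1(1400)$ with an angle $\theta_K$, which enters predictions for $B$, $D$ and $\tau$ decays to these states.

Mass relations have given conflicting values of this angle. Gao {\it et al.}~\cite{gao} used the $^1P_1$ masses and found $|\theta_K|=(42.6\pm2.2)^\circ$, together with $\theta_{h_1}=(29.5\pm2.0)^\circ$. Li, Ma and Yu~\cite{li} used the $^3P_1$ masses and found $(59.55\pm2.81)^\circ$, which is $4.7$ standard deviations away. Cheng~\cite{cheng1,cheng2} applied the Gell-Mann--Okubo (GMO) formula to both nonets and favored $28^\circ$--$35^\circ$. A recent compilation adopts $39^\circ$~\cite{chang}.

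Each of these three analyses treats a first-order SU(3) relation as exact. This is dangerous because the $K_1$ splitting is small: an error of 20 MeV in $M_{K_{1B}}$ moves $\theta_K$ by almost $8^\circ$. Here we keep the remainder of the mass relation in each nonet and use the combination in which the common part of the remainders cancels. We need only that the two remainders be similar, whereas earlier work needs them to vanish. On equal inputs the experimental error also falls, from $2.8^\circ$ or $3.6^\circ$ to $1.6^\circ$.

The paper has four parts. We first collect the data. We then derive the relation and the bound for $\theta_K$ and compare them with earlier work. Next we calculate $\theta_{h_1}$. Finally we discuss $J/\psi\to\eta^{(\prime)}h_1$. As in Refs.~\cite{gao,li,cheng1,cheng2}, the states are treated throughout as two $q\bar q$ nonets with Hermitian mass matrices and exact isospin.

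\section{Experimental results}

The masses are taken from the PDG~\cite{pdg} and listed in Table~\ref{tab:in}. Two of them have moved appreciably since Ref.~\cite{gao}. The $K_1(1270)$ average has changed from 1272 to 1253 MeV. The $h_1(1415)$ average now includes a BESIII value of 1384 MeV~\cite{bes22} besides the earlier 1423.2 MeV~\cite{bes18}. For the broad $a_1(1260)$ we use the pole mass; its Breit--Wigner estimate, $1230\pm40$ MeV, is considered as a variation.

\begin{table}[htbp]
\caption{\small Input masses. Where the error is asymmetric, the larger one is used.}
\label{tab:in}
\begin{tabular}{l|cc}\hline
State & $M$ (MeV) & $M^2$ (GeV$^2$)\\ \hline
$a_1(1260)$ & $1209\pm13$ & 1.4617\\
$f_1(1285)$ & $1281.8\pm0.5$ & 1.6430\\
$f_1(1420)$ & $1428.4\pm1.5$ & 2.0403\\
$b_1(1235)$ & $1229.5\pm3.2$ & 1.5117\\
$h_1(1170)$ & $1166\pm6$ & 1.3596\\
$h_1(1415)$ & $1409\pm9$ & 1.9853\\
$K_1(1270)$ & $1253\pm7$ & 1.5700\\
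$K_1(1400)$ & $1403\pm7$ & 1.9684\\ \hline
\end{tabular}
\end{table}

With $N=(u\bar u+d\bar d)/\sqrt2$ and $S=s\bar s$, the lighter and heavier isoscalars of a nonet are
\begin{equation}
\cos\alpha\,N+\sin\alpha\,S,\qquad -\sin\alpha\,N+\cos\alpha\,S .
\label{mix}
\end{equation}
The singlet-octet angle is $\theta=35.26^\circ-\alpha$. From $B_{(s)}\to J/\psi f_1(1285)$, LHCb obtained $|\alpha_f|=(24.0^{+3.1+0.6}_{-2.6-0.8})^\circ$~\cite{lhcb}, and we use $(24.0\pm3.0)^\circ$. Lattice QCD gives $(27\pm2)^\circ$~\cite{lat13}, and radiative $f_1(1285)$ decays give $(15.8^{+4.5}_{-4.6})^\circ$~\cite{yang}.

The sign of $\alpha_f$ follows from radiative $J/\psi$ decay, which produces mainly the flavor singlet~\cite{close}. Apart from phase space, the rate ratio of $f_1(1420)$ to $f_1(1285)$ is $\tan^2\theta_f$. This equals 2.8 for $\alpha_f=-24^\circ$ and 0.04 for $\alpha_f=+24^\circ$. The measured branching fractions are $(7.9\pm1.3)\times10^{-4}$ for $f_1(1420)$ in the $K\bar K\pi$ mode alone and $(6.1\pm0.8)\times10^{-4}$ for $f_1(1285)$~\cite{pdg}. The ratio is thus at least $1.3\pm0.3$, which selects $\alpha_f<0$.

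\section{Discussion on $\bm{\theta_K}$}

Suzuki found the two solutions $33^\circ$ and $57^\circ$~\cite{suzuki}, and later work has not settled on which side of $45^\circ$ the angle lies (Table~\ref{tab:old}). Burakovsky and Goldman~\cite{bg} already compared the two nonets. They bounded $|\cos2\theta_K|$ by the $a_1$--$b_1$ mass difference in a constituent model, which gives an interval symmetric about $45^\circ$. The relations below determine the sign of $\cos2\theta_K$ as well as its size.

\begin{table}[htbp]
\caption{\small Earlier results for $|\theta_K|$. The last entry is an angle between interpolating currents, fitted to the $K_1$ masses.}
\label{tab:old}
\begin{tabular}{l|c}\hline
Method & Result\\ \hline
$^1P_1$ masses~\cite{gao} & $(42.6\pm2.2)^\circ$\\
$^3P_1$ masses~\cite{li} & $(59.55\pm2.81)^\circ$\\
GMO formula~\cite{cheng1,cheng2} & $28^\circ$--$35^\circ$\\
Constituent model~\cite{bg} & $35^\circ$--$55^\circ$\\
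Strong decays~\cite{div} & $(33.6\pm4.3)^\circ$\\
Strong decays~\cite{tay} & $\simeq60^\circ$\\
Light-front model~\cite{cc} & $\simeq51^\circ$\\
QCD sum rules~\cite{shi} & $(22\pm7)^\circ$ or $(68\pm7)^\circ$\\
QCD sum rules~\cite{liu} & $\simeq47^\circ$\\ \hline
\end{tabular}
\end{table}

\subsection{Mass relations with remainders}

We label the $^3P_1$ and $^1P_1$ nonets by $A$ and $B$. In either nonet let $I$, $K$, $L$ and $H$ be the squared masses of the isovector, the unmixed strange state, and the lighter and heavier isoscalars. Let $D=H-L$. We also define
\begin{align}
\Sigma&=M^2_{K_1(1400)}+M^2_{K_1(1270)}=3.5384\ {\rm GeV}^2,\nonumber\\
\Delta&=M^2_{K_1(1400)}-M^2_{K_1(1270)}=0.3984\ {\rm GeV}^2.\nonumber
\end{align}
Our convention is $K_1(1270)=\sin\theta_K K_{1A}+\cos\theta_K K_{1B}$, as in Refs.~\cite{gao,li,cheng1}. It gives
\begin{equation}
K_A+K_B=\Sigma,\qquad K_A-K_B=\Delta\cos2\theta_K .
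\label{kaon}
\end{equation}
Masses do not fix the sign of $\theta_K$, so we take $0\le\theta_K\le90^\circ$.

By Eq.~(\ref{mix}), the isoscalar mass-squared matrix in the $(N,S)$ basis has trace $L+H$ and elements
\begin{equation}
M^2_{NN}=L+D\sin^2\alpha,\qquad M^2_{NS}=-\tfrac12D\sin2\alpha .
\label{elem}
\end{equation}
Provided $M^2_{NN}\ne I$, it can be written uniquely as
\begin{equation}
M^2=\begin{pmatrix}I&0\\0&\sigma\end{pmatrix}
+\lambda\begin{pmatrix}2&\sqrt2R\\ \sqrt2R&R^2\end{pmatrix},
\label{matrix}
\end{equation}
and we define the remainder $\delta$ by
\begin{equation}
\sigma=2K-I+\delta .
\label{delta}
\end{equation}
No approximation is involved, since the three matrix elements fix $\lambda$, $R$ and $\sigma$ in turn. Physically $\lambda$ is the annihilation strength and $R$ is its SU(3)-breaking ratio. Ref.~\cite{li} uses this matrix with $\delta=0$ and $R=0.6298$.

To find the order of $\delta$, let $\Phi$ be the nonet matrix and $P={\rm diag}(0,0,1)$. Through first order in $m_s-m_{u,d}$, the general mass term of one nonet is
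\begin{equation}
\tfrac12\mu\,{\rm Tr}\Phi^2+\kappa\,{\rm Tr}P\Phi^2
+\tfrac12\lambda({\rm Tr}\Phi)^2+\lambda'\,{\rm Tr}\Phi\,{\rm Tr}P\Phi ,
\end{equation}
where $\kappa$ and $\lambda'$ are of first order. This gives $I=\mu$, $K=\mu+\kappa$, $M^2_{NN}=\mu+2\lambda$, $M^2_{NS}=\sqrt2(\lambda+\lambda')$ and $M^2_{SS}=\mu+2\kappa+\lambda+2\lambda'$. Hence $R=1+\lambda'/\lambda$ and $\delta=-\lambda'^2/\lambda$. So $R-1$ is of first order, and $\delta$ begins at second order.

The trace of Eq.~(\ref{matrix}) gives
\begin{equation}
F\equiv L+H-(2+R^2)\lambda=I+\sigma=2K+\delta .
\label{F}
\end{equation}
The quantity $F$ can be computed without any strange-meson mass. Inserting Eq.~(\ref{F}) for both nonets into Eq.~(\ref{kaon}), we obtain the exact relations
\begin{align}
\cos2\theta_K&=\frac{F_A-F_B-(\delta_A-\delta_B)}{2\Delta},\label{diff}\\
\delta_A+\delta_B&=F_A+F_B-2\Sigma .\label{sum}
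\end{align}
The sum of the remainders is therefore measurable, and the angle depends only on their difference.

That difference has an additional suppression. The remainder has two sources: the nonlinear dependence of the connected (annihilation-free) squared masses on the quark masses, and the departure of the annihilation term from rank one. Without spin-dependent forces, the connected $^3P_1$ and $^1P_1$ states are degenerate for any quark masses. The spin-independent part of the first source thus cancels in $\delta_A-\delta_B$ to all orders in $m_s$. What survives is of second order in SU(3) breaking and is also either spin dependent or OZI suppressed.

\subsection{A lower bound}

We first use only the signs $\lambda_A>0$ and $\lambda_B<0$. By Eq.~(\ref{elem}), these hold if $M_{a_1}<1307$ MeV and $|\alpha_h|<29^\circ$, respectively. Both PDG estimates of the $a_1$ mass satisfy the first condition. The lattice value $|\alpha_h|=(3\pm1)^\circ$~\cite{lat11} is far inside the second.

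For nonet $A$, the inequality $2+R^2\ge2\sqrt2|R|$ gives
\[
(2+R_A^2)\lambda_A\ge2|M^2_{NS}|=D_A|\sin2\alpha_f| ,
\]
and so $F_A\le L_A+H_A-D_A|\sin2\alpha_f|$.

For nonet $B$, the second matrix in Eq.~(\ref{matrix}) is positive semidefinite and its coefficient is negative. The largest eigenvalue therefore obeys $H_B\le\max(I_B,\sigma_B)$. Since $H_B>I_B$, we have $\sigma_B\ge H_B$, and so $F_B\ge I_B+H_B$.

Substituting both inequalities into Eq.~(\ref{diff}) gives
\begin{widetext}
\begin{equation}
2\Delta\cos2\theta_K+\delta_A-\delta_B\le
M^2_{f_1(1285)}+M^2_{f_1(1420)}-M^2_{b_1}-M^2_{h_1(1415)}
-\left(M^2_{f_1(1420)}-M^2_{f_1(1285)}\right)|\sin2\alpha_f| .
\label{bound}
\end{equation}
\end{widetext}
This holds for arbitrary and independent $R_A$ and $R_B$. It is sharp, with equality at $|R_A|=\sqrt2$ and $R_B=0$. The masses of the two broadest states, $a_1(1260)$ and $h_1(1170)$, do not appear.

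The right side equals
\[
3.6833-3.4970-0.2953=-0.109\pm0.039\ {\rm GeV}^2 .
\]
It stays negative for $14^\circ<|\alpha_f|\le45^\circ$. For $\delta_A=\delta_B$ it implies
\begin{equation}
\theta_K\ge(48.9\pm1.4\pm2.2)^\circ ,
\label{lower}
\end{equation}
where the second error allows for $\delta_A\ne\delta_B$ and is explained below.

Eq.~(\ref{bound}) can also be read with no assumption about the remainders. The values $\theta_K=45^\circ$, $42.6^\circ$, $39^\circ$ and $34^\circ$ require $\delta_B-\delta_A$ to be at least $0.11$, $0.18$, $0.27$ and $0.41$ GeV$^2$, respectively, each with an error of about $0.04$ GeV$^2$. The last number is nearly the whole first-order splitting $H_B-I_B=0.47$ GeV$^2$.

\subsection{The value of $\bm{\theta_K}$}

In nonet $A$ everything is measured. Eq.~(\ref{elem}) gives $M^2_{NN}=1.7087$ GeV$^2$ and $M^2_{NS}=0.1476$ GeV$^2$, so that
\begin{gather}
\lambda_A=0.1235\ {\rm GeV}^2,\qquad R_A=0.845\pm0.11,\nonumber\\
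F_A=3.3481\ {\rm GeV}^2 .
\end{gather}
The ratio $R_A$ comes out close to 1, as the SU(3) expansion requires.

In nonet $B$ the isoscalar angle is not measured, and we eliminate it. Subtracting $I$ times the unit matrix from Eq.~(\ref{matrix}) and taking the determinant gives $(L-I)(H-I)=2\lambda(\sigma-I)$. Removing $\lambda$ with Eq.~(\ref{F}) yields
\begin{equation}
(\sigma-L)(\sigma-H)=\tfrac12R^2(I-L)(H-I).
\end{equation}
For $R=1$ and $\delta=0$ this is Schwinger's nonet formula~\cite{schw}. The larger root, which is the one with $\sigma_B\ge H_B$, gives
\begin{equation}
F=I+\frac{L+H+\sqrt{D^2+2R^2(I-L)(H-I)}}{2}.
\label{FB}
\end{equation}
As a check, take $\delta=0$, $R=0.6298$ and the $h_1$ masses 1170 and 1423.2 MeV. Eq.~(\ref{FB}) then gives $M_{K_{1B}}=1333.9$ MeV, the result of Ref.~\cite{gao}.

Refs.~\cite{gao,li} use one value of $R$ for both nonets. We do the same, but with the measured $R_A$. This choice matters little: as $R_B$ runs from 0 to 1, $\theta_K$ moves only from $50.4^\circ$ to $52.3^\circ$. We find $F_B=3.5357$ GeV$^2$, and therefore
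\begin{align}
F_A-F_B&=-0.188\pm0.041\ {\rm GeV}^2,\label{N}\\
\delta_A+\delta_B&=-0.19\pm0.07\ {\rm GeV}^2.\label{dsum}
\end{align}
The errors are propagated linearly and added in quadrature. In Eq.~(\ref{N}) the contributions, in GeV$^2$, are 0.029 from $\alpha_f$, 0.026 from $h_1(1415)$, 0.011 from $a_1$, 0.009 from $b_1$ and 0.003 from the other masses. Eq.~(\ref{dsum}) disfavors $\delta_A=\delta_B=0$ at $2.7$ standard deviations.

We have no rigorous bound on $\delta_A-\delta_B$, and we estimate it in two ways.

(i) The remainder can be measured in nonets whose strange member does not mix. We apply Eqs.~(\ref{F}) and (\ref{FB}) with the same $R$. The masses of $(\rho,\omega,\phi,K^*)$ are $(775.3,782.7,1019.5,893.6)$ MeV and give $\delta=+0.04$ GeV$^2$. Those of $(a_2,f_2,f_2',K_2^*)$ are $(1318.2,1275.4,1517.3,1429.9)$ MeV and give $\delta=-0.02$ GeV$^2$. These two nonets differ by $0.06$ GeV$^2$, although they do not even share an orbital state.

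(ii) The larger remainders in Eq.~(\ref{dsum}) may come from the nearby $S$-wave vector--pseudoscalar thresholds. In the $^3P_0$ model the squared $S$-wave couplings of $^3P_1$ and $^1P_1$ states are in the ratio $2:1$~\cite{barnes}. Dividing all of Eq.~(\ref{dsum}) in this ratio again gives $|\delta_A-\delta_B|\simeq0.06$ GeV$^2$.

We therefore take $\delta_A-\delta_B=0\pm0.06$ GeV$^2$. Eq.~(\ref{diff}) gives $\cos2\theta_K=-0.235$, and with Eq.~(\ref{kaon}) the results are
\begin{align}
|\theta_K|&=(51.8\pm1.6\pm2.2)^\circ,\label{main}\\
M_{K_{1A}}&=1312\pm6\pm6\ {\rm MeV},\\
M_{K_{1B}}&=1348\pm6\pm6\ {\rm MeV}.
\end{align}
With the two errors combined, Eq.~(\ref{main}) lies above $45^\circ$, $42.6^\circ$ and $34^\circ$ by 2.5, 3.4 and about 6 times its uncertainty. The preference for $\theta_K>45^\circ$ is thus moderate, while values near $34^\circ$ are strongly disfavored.

\subsection{Comparison with earlier evaluations}

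Setting $\delta_B=0$, as in Ref.~\cite{gao}, assigns all of Eq.~(\ref{dsum}) to nonet $A$. With our inputs this gives $(44.8\pm2.8)^\circ$. Setting $\delta_A=0$, as in Ref.~\cite{li}, gives $(59.3\pm3.6)^\circ$. These errors are experimental only. The two published results thus correspond to the two ends of the range allowed by remainders of equal sign, and their disagreement measures $\delta_A+\delta_B$. A common remainder biases the two values of $\cos2\theta_K$ by equal and opposite amounts. Eq.~(\ref{diff}) takes their mean and removes this bias.

Table~\ref{tab:var} shows the response of the three methods to changes of input. The present result stays between $48.7^\circ$ and $53.5^\circ$, even if $f_1(1510)$ replaces $f_1(1420)$ in the nonet. The single-nonet results spread over $8^\circ$ and $15^\circ$. The upper end of the Breit--Wigner range, $M_{a_1}=1270$ MeV, is not listed because it needs $R=2.2$, outside the SU(3) expansion. Formally it gives $57.7^\circ$.

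\begin{table}[htbp]
\caption{\small $\theta_K$ in degrees when one input is changed. Masses are in MeV. Where a common $R$ is specified, it replaces the $a_1$ mass as input.}
\label{tab:var}
\begin{tabular}{l|ccc}\hline
Change & $\delta_A=\delta_B$ & $\delta_B=0$ & $\delta_A=0$\\ \hline
None & 51.8 & 44.8 & 59.3\\
$M_{K_1(1270)}=1272$ & 52.8 & 40.8 & 66.4\\
$M_{h_1(1415)}=1384$ & 49.2 & 39.6 & 59.3\\
$M_{h_1(1415)}=1423.2$ & 53.3 & 47.8 & 59.3\\
$M_{a_1}=1190$ & 52.6 & 44.0 & 61.9\\
$M_{a_1}=1230$ & 51.5 & 46.3 & 57.0\\
$R=0.6298$ & 53.5 & 43.6 & 64.6\\
$R=1$ & 51.5 & 45.8 & 57.5\\
$R_B=0$ & 50.4 & 42.0 & 59.3\\
$|\alpha_f|=15.8^\circ$ & 48.7 & 44.0 & 53.6\\
$f_1(1510)$, $M=1518$ & 49.4 & 47.3 & 51.5\\
Linear mass matrices & 51.7 & 44.3 & 59.7\\ \hline
\end{tabular}
\end{table}

The solution near $30^\circ$ has a different origin. The octet element of Eq.~(\ref{matrix}) is
\begin{equation}
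m_8^2=\tfrac13(4K-I)+\tfrac23\left[\delta+\lambda(1-R)^2\right],
\end{equation}
so the GMO formula amounts to $\delta=-\lambda(1-R)^2$. Ref.~\cite{cheng2} matches the LHCb angle with $\theta_f\simeq12^\circ$, that is, with $\alpha_f>0$ in Eq.~(\ref{mix}). For that sign our inputs give $R_A=-0.85$. The GMO formula then gives $\delta_A=-0.42$ GeV$^2$ and $\theta_K=27^\circ$, close to the $28^\circ$ found there. This branch requires the annihilation amplitude to change sign between light and strange quarks, and it contradicts the radiative $J/\psi$ data of Sec.~II. For $\alpha_f<0$, $|\lambda|(1-R)^2$ is at most $0.003$ GeV$^2$ in either nonet.

Refs.~\cite{cheng1,cheng2} also object that $\theta_K>45^\circ$ drives the $h_1$ mixing far from ideal. That argument assumes the GMO formula to be exact in nonet $B$. With the remainder kept, the $h_1$ states stay close to ideal mixing, as we now show.

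\section{Discussion on the $\bm{h_1(1170)}$--$\bm{h_1(1415)}$ mixing angle}

The angle $\theta_{h_1}$ can be found without $\theta_K$, $M_{K_{1B}}$ or $\delta_B$. The first row of Eq.~(\ref{matrix}), together with Eq.~(\ref{elem}), gives
\begin{equation}
R_B=\frac{\sin2\alpha_h}{\sqrt2\,(x-\sin^2\alpha_h)},\qquad
x=\frac{I_B-L_B}{D_B}=0.243 .
\label{ah}
\end{equation}
The condition $\lambda_B<0$ means $\sin^2\alpha_h<x$. On this interval the right side is odd and strictly increasing in $\alpha_h$, so the solution is unique. Every $R_B$ between 0 and 1 gives $0\le\alpha_h\le9.0^\circ$.

With $R_B=R_A$ we obtain $\alpha_h=7.8^\circ$, or
\begin{equation}
\theta_{h_1}=(27.5\pm1.1\pm1.8)^\circ .
\end{equation}
The first error consists of $0.9^\circ$ from $R_A$ and $0.5^\circ$, $0.4^\circ$ and $0.3^\circ$ from the $h_1(1170)$, $b_1$ and $h_1(1415)$ masses. It would be $2.0^\circ$ with the older $\pm20$ MeV error on the $h_1(1170)$ mass. The second error is the shift obtained with $R_B=0.63$.

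The $h_1(1415)$ is then about 98\% $s\bar s$. Our angle agrees with Ref.~\cite{gao} and has a similar total error, which now includes the uncertainty in $R$. It is about two standard deviations from the lattice value~\cite{lat11}, which was computed with heavy pions. The BESIII value $(35.9\pm2.6)^\circ$~\cite{bes18} took $\theta_K=34^\circ$ as input, so it is not an independent measurement.

\section{Branching fractions of $\bm{J/\psi\to\eta^{(\prime)}h_1}$}

These decays have been studied with flavor symmetry in Refs.~\cite{gao,liang,du}. We ask which combination of them measures $\alpha_h$. Write $h=h_1(1170)$, $h'=h_1(1415)$, $\eta=\cos\phi\,N-\sin\phi\,S$ and $\eta'=\sin\phi\,N+\cos\phi\,S$, with $\phi=(39.3\pm1.0)^\circ$~\cite{fks}.

Let $G_{ij}$ be the amplitude for a pseudoscalar of flavor $i$ and an $h_1$ of flavor $j$. Following the parametrization of Ref.~\cite{seiden},
\begin{equation}
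G=\begin{pmatrix}g_N+2r&\sqrt2\,r\\ \sqrt2\,r&g_S+r\end{pmatrix}.
\end{equation}
Here $g_N$ and $g_S$ are the connected amplitudes, including their SU(3)-breaking and one-photon parts, and $r$ is the doubly OZI-suppressed amplitude. With $\psi=\phi+\alpha_h$, rotating any matrix $G$ to the physical states gives
\begin{align}
{\cal A}_{\eta h}+{\cal A}_{\eta'h'}&=\cos\psi\,{\rm Tr}G+\sin\psi\,(G_{NS}-G_{SN}),\nonumber\\
{\cal A}_{\eta'h}-{\cal A}_{\eta h'}&=\sin\psi\,{\rm Tr}G-\cos\psi\,(G_{NS}-G_{SN}).\nonumber
\end{align}
Our $G$ is symmetric, so for any complex $g_N$, $g_S$ and $r$,
\begin{equation}
\frac{{\cal A}_{\eta'h}-{\cal A}_{\eta h'}}{{\cal A}_{\eta h}+{\cal A}_{\eta'h'}}=\tan\psi=1.08\pm0.09 .
\label{rule}
\end{equation}
This neglects flavor breaking within the doubly suppressed term, gluonium in the $\eta'$, and the momentum dependence of $G$. Ref.~\cite{gao} uses a $q^3$ phase-space factor, but the lowest partial wave is the $S$ wave, so $Br\propto q|{\cal A}|^2$. If the phases are not measured, Eq.~(\ref{rule}) still constrains the four rates through the triangle inequality.

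In the usual leading approximation, $g_N=g_S$ and $r=0$. The momenta for $\eta h$, $\eta h'$, $\eta'h$ and $\eta'h'$ are 1.264, 1.153, 1.124 and 0.988 GeV, and
\begin{align}
\frac{Br(J/\psi\to\eta h)}{Br(J/\psi\to\eta h')}&=1.10\cot^2\psi\simeq0.9,\\
\frac{Br(J/\psi\to\eta'h)}{Br(J/\psi\to\eta'h')}&=1.14\tan^2\psi\simeq1.3 .
\end{align}
Ref.~\cite{gao} obtained 13 and 12 from amplitudes that have the flavor structure of the doubly suppressed term alone. The connected term cannot be dropped, because it produces the observed decay $J/\psi\to b_1\pi$~\cite{pdg}. The separate ratios may change considerably with $r$ and $g_S/g_N$, so Eq.~(\ref{rule}) is the better test of the angle.

\section{Summary}

We have evaluated $\theta_K$ from the difference of the two axial-vector mass relations, in which the mean $K_1$ mass and the common part of the higher-order SU(3) breaking cancel. The result is $|\theta_K|=(51.8\pm1.6\pm2.2)^\circ$, with $\theta_{h_1}=(27.5\pm1.1\pm1.8)^\circ$. The same equations account for the three conflicting values previously obtained from masses.

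Eqs.~(\ref{diff}) and (\ref{sum}) are exact within the two-nonet description, and the bound (\ref{bound}) needs only the signs of the two annihilation terms. The size of $\delta_A-\delta_B$ is an estimate. A lattice calculation of this difference and a better measurement of $\alpha_f$ would reduce the two largest errors on $\theta_K$.

\begin{thebibliography}{99}
\bibitem{gao} Y. Gao, Y. Zhang, B. Zheng, Z. H. Zhang, W. Yan and X. Li, ``Evaluation of the $\theta_K$ and the mixing angle $\theta_{h_1}$,'' arXiv:1911.06967.
\bibitem{li} D. M. Li, B. Ma and H. Yu, ``Regarding the axial-vector mesons,'' Eur. Phys. J. A {\bf 26}, 141 (2005).
\bibitem{cheng1} H. Y. Cheng, ``Revisiting axial-vector meson mixing,'' Phys. Lett. B {\bf 707}, 116 (2012).
\bibitem{cheng2} H. Y. Cheng, ``Mixing angle of $K_1$ axial vector mesons,'' arXiv:1311.2370.
\bibitem{chang} Q. Chang, D. H. Yao and X. Liu, ``Studying the $B^0\to J/\psi h_1$ decays with $h_1(1170)$--$h_1(1415)$ mixing in the perturbative QCD approach,'' arXiv:2501.01075.
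\bibitem{pdg} S. Navas {\it et al.} (Particle Data Group), ``Review of particle physics,'' Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{bes22} M. Ablikim {\it et al.} (BESIII Collaboration), ``Partial wave analysis of $J/\psi\to\gamma\eta'\eta'$,'' Phys. Rev. D {\bf 105}, 072002 (2022).
\bibitem{bes18} M. Ablikim {\it et al.} (BESIII Collaboration), ``Observation of $h_1(1380)$ in the $J/\psi\to\eta'K\bar K\pi$ decay,'' Phys. Rev. D {\bf 98}, 072005 (2018).
\bibitem{lhcb} R. Aaij {\it et al.} (LHCb Collaboration), ``Observation of $\bar B^0_{(s)}\to J/\psi f_1(1285)$ decays and measurement of the $f_1(1285)$ mixing angle,'' Phys. Rev. Lett. {\bf 112}, 091802 (2014).
\bibitem{lat13} J. J. Dudek {\it et al.}, ``Toward the excited isoscalar meson spectrum from lattice QCD,'' Phys. Rev. D {\bf 88}, 094505 (2013).
\bibitem{yang} K. C. Yang, ``$1^{++}$ nonet singlet-octet mixing angle, strange quark mass, and strange quark condensate,'' Phys. Rev. D {\bf 84}, 034035 (2011).
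\bibitem{close} F. E. Close and A. Kirk, ``Implications of the glueball-$q\bar q$ filter on the $1^{++}$ nonet,'' Z. Phys. C {\bf 76}, 469 (1997).
\bibitem{suzuki} M. Suzuki, ``Strange axial-vector mesons,'' Phys. Rev. D {\bf 47}, 1252 (1993).
\bibitem{bg} L. Burakovsky and T. Goldman, ``Constraint on axial-vector meson mixing angle from the nonrelativistic constituent quark model,'' Phys. Rev. D {\bf 56}, 1368 (1997).
\bibitem{div} F. Divotgey, L. Olbrich and F. Giacosa, ``Phenomenology of axial-vector and pseudovector mesons: decays and mixing in the kaonic sector,'' Eur. Phys. J. A {\bf 49}, 135 (2013).
\bibitem{tay} A. Tayduganov, E. Kou and A. Le Yaouanc, ``Strong decays of $K_1$ resonances,'' Phys. Rev. D {\bf 85}, 074011 (2012).
\bibitem{cc} H. Y. Cheng and C. K. Chua, Phys. Rev. D {\bf 81}, 114006 (2010).
\bibitem{shi} Y. J. Shi, J. Zeng and Z. F. Deng, ``Revisiting $K_1(1270)$--$K_1(1400)$ mixing in QCD sum rules,'' arXiv:2310.20429.
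\bibitem{liu} Z. S. Liu {\it et al.}, ``Mixing angle of $K_1(1270/1400)$ and the $K\bar K_1(1400)$ molecular interpretation of $\eta_1(1855)$,'' arXiv:2411.01867.
\bibitem{lat11} J. J. Dudek {\it et al.}, ``Isoscalar meson spectroscopy from lattice QCD,'' Phys. Rev. D {\bf 83}, 111502 (2011).
\bibitem{schw} J. Schwinger, Phys. Rev. Lett. {\bf 12}, 237 (1964).
\bibitem{barnes} T. Barnes, F. E. Close, P. R. Page and E. S. Swanson, ``Higher quarkonia,'' Phys. Rev. D {\bf 55}, 4157 (1997).
\bibitem{liang} W. H. Liang, S. Sakai and E. Oset, Phys. Rev. D {\bf 99}, 094020 (2019).
\bibitem{du} M. C. Du and Q. Zhao, ``Comprehensive study of light axial vector mesons with the presence of triangle singularity,'' arXiv:2103.16861.
\bibitem{fks} T. Feldmann, P. Kroll and B. Stech, ``Mixing and decay constants of pseudoscalar mesons,'' Phys. Rev. D {\bf 58}, 114006 (1998).
\bibitem{seiden} A. Seiden, H. F. W. Sadrozinski and H. E. Haber, Phys. Rev. D {\bf 38}, 824 (1988).
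\end{thebibliography}
\end{document}
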